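\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Nonlinear Stability of General Thermal Equilibria in\\
First-Order Relativistic Viscous Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper concerns causal first-order (BDNK) theories of relativistic viscous fluids with any number of
conserved charges. Positive transport coefficients and damping of plane waves in the rest frame are shown to
imply nonlinear asymptotic stability of all thermal equilibria, however strongly rotating or stratified, on
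every spatially compact stationary spacetime that is large compared with the mean free path. Solutions of
arbitrary amplitude obey an averaged second law and thermalize exponentially fast, provided that their states
stay in a compact set and their Knudsen number stays small. Without a separation of scales, equilibria can be
unstable.
\end{abstract}

\section{Introduction}

The first-order theories of Bemfica, Disconzi, Noronha and Kovtun \cite{bem18,kov,bem19,hk,bem22} are designed
so that small plane waves on a homogeneous state are causal and damped. Freist\"uhler and Sroczinski
\cite{FS24} turned this into a nonlinear stability theorem for barotropic fluids at rest in Minkowski space.
Thermodynamics asks for more. Entropy should increase, and an isolated fluid should approach the thermal
equilibrium selected by its conserved quantities. In general that equilibrium rotates and is stratified by
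gravity, so that there are no plane waves to examine. The classical entropy argument is not available either,
since the entropy production of these theories has no sign and their entropy has no maximum. The aim of this
paper is to derive the thermodynamic behaviour from the conditions on plane waves.

Let $(M,g)$ be a four-dimensional spacetime. The state of a fluid with $m\ge0$ conserved charges is
$$
\psi=(u_\alpha/\theta,\;a)\in\mathcal V:=T^*M\oplus\R^m .
$$
Here $u$ is the 4-velocity, $\theta>0$ is the temperature, and $a$, the vector of chemical potentials divided
by $\theta$, ranges in an open convex set. At each point the states thus form an open convex set
$\mathcal U$. A smooth equation of state $p=p(\theta,a)$ defines
$$
X^\alpha=p\,u^\alpha/\theta,\qquad F^\alpha=\partial_\psi X^\alpha,\qquad A^\alpha=\partial_\psi^2X^\alpha .
$$
The components of $F^\alpha$ are the ideal stress-energy tensor
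$T^{\alpha\beta}=\theta p_\theta u^\alpha u^\beta+pg^{\alpha\beta}$ and the ideal charge currents. We assume
thermodynamic stability and causality of the ideal fluid in the form
\begin{equation}\label{conv}
n_\alpha A^\alpha>0\quad\text{for all timelike $n$ with }n_\alpha u^\alpha>0 .
\end{equation}

For a gradient $Y=(Y_\alpha)$, $Y_\alpha\in\mathcal V$, write $AY=A^\alpha Y_\alpha$. Let $\Sigma Y$ be obtained
by symmetrizing the tensor part of $Y$ and keeping its charge part. For conformal fluids, $p=\theta^4p_0(a)$,
we allow as an alternative that $\Sigma$ also removes the trace. In either case $F^\alpha\cdot Y_\alpha$
depends only on $\Sigma Y$, and by differentiation so does $AY$. The equations of motion are
\begin{equation}\label{eq}
\nabla_\alpha J^\alpha=0,\qquad J^\alpha=F^\alpha(\psi)-\eps B^{\alpha\beta}(\psi)\nabla_\beta\psi ,
\end{equation}
where $\eps>0$ measures the mean free path. The tensor $B$ is built from $g$, $u$ and smooth functions of
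$(\theta,a)$, and we assume that
\begin{equation}\label{thermo}
B(Y',Y):=Y'_\alpha\cdot B^{\alpha\beta}Y_\beta\quad\text{depends only on $\Sigma Y'$ and $\Sigma Y$.}
\end{equation}
This is the general parity-invariant first-order theory in a thermodynamic frame \cite{kov}. As in
\cite{bem22}, a charge current may have no viscous correction at all. We call the corresponding rows of
\eqref{eq}, which are of first order, \emph{ideal}. Initial data $(\psi,\partial_t\psi)$ are always understood
to satisfy the ideal rows.

Let $\cK$ be the space of fields $k$ with $\Sigma\nabla k=0$. Such a field consists of a (conformal) Killing
field and a constant. An \emph{equilibrium} is an element of $\cK$ with values in $\mathcal U$. Every
equilibrium solves \eqref{eq}.

Except in Theorem \ref{second}, the spacetime is stationary. By this we mean that $M=\R\times N$ with $N$
connected, $\partial_t$ is a future timelike Killing field, and the slices $t=x^0=\mathrm{const}$ are
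spacelike. If $N$ is closed, each solution has the \emph{conserved quantities}
$$
\int_N k\cdot J^0\sqrt{-g}\,d^3x,\qquad k\in\cK .
$$
A \emph{compact set of states} $K$ is a subset of the bundle $\mathcal U$ that is invariant under time
translations and compact modulo these. In Minkowski space we use all translations instead. Norms refer to a
time-independent Riemannian metric, $\|\cdot\|$ is the norm of $L^2(N)$, $D$ is the covariant derivative along
the slices, and
$$
\|v(t)\|_s^2=\|v(t)\|^2+\sum_{j=0}^s\eps^{2j+2}\|D^j\nabla v(t)\|^2 .
$$
Note that $\nabla v$ includes the time derivative.

Our hypotheses are two algebraic conditions on the rest-frame coefficients at each state, stated in Secs.\ 2
and 3. Condition (H) expresses causality and strong hyperbolicity. Condition (D) says that the physical
transport coefficients are positive and that plane waves are damped, also in the limit of infinite wave number.

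\begin{theo}\label{stab}
Assume (H) and (D), and fix an integer $s\ge2$.

(i) Let $N$ be closed and let $\psi_*$ be any equilibrium with values in a compact set of states. There exist
$\eps_0,\delta_0,c,C>0$ such that for $0<\eps\le\eps_0$ all smooth data with
$$
d_0:=\|(\psi-\psi_*)(0)\|_s\le\delta_0\,\eps^{3/2}
$$
launch a unique smooth solution of \eqref{eq} on $[0,\infty)\times N$. There is a unique equilibrium $\bar\psi$
with the same conserved quantities as $\psi$, and
$$
\sup_M|\bar\psi-\psi_*|\le Cd_0,\qquad \|(\psi-\bar\psi)(t)\|_s\le Ce^{-c\eps t}d_0\quad(t\ge0).
$$

(ii) Let $\bar\psi$ be any constant state in Minkowski space and let $\eps>0$. If the data of
$v=\psi-\bar\psi$ lie in $H^\infty(\R^3)$ and $\|v(0)\|_s$ is sufficiently small, then the solution exists for
all $t\ge0$, $\|v(t)\|_s\le C\|v(0)\|_s$, and $v$ and $\nabla v$ tend to zero uniformly as $t\to\infty$.
\end{theo}

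In (i) nothing is assumed about the strength of the gravitational field or the speed of rotation. Replacing $g$
by $\eps^{-2}g$ turns $\eps$ into $1$. The statement then concerns a fixed fluid on a large spacetime, and the
hypothesis is ordinary smallness in $H^{s+1}\times H^s$, with a threshold that does not depend on the size of
the spacetime. Shear waves on a flat torus show that the order $\eps$ of the rate is optimal.

The other two theorems allow arbitrary amplitudes. They concern solutions that stay in the regime for which a
gradient expansion is meant,
\begin{equation}\label{Kn}\tag{Kn}
\psi\in K,\qquad \eps\,(1+|\nabla\psi|)\le\delta .
\end{equation}
This permits gradients of order $1/\eps$ and imposes no bound on higher derivatives.

\begin{theo}\label{therm}
Assume (H) and (D), and let $N$ be closed. For every compact set of states $K$ there exist $\delta,c,C>0$ with
the following property. For each smooth solution on $[0,\infty)\times N$ that satisfies \eqref{Kn} there is a
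unique equilibrium $\bar\psi$ with the same conserved quantities, and
$$
\|(\psi-\bar\psi)(t)\|_0\le Ce^{-c\eps t}\,\|(\psi-\bar\psi)(0)\|_0 .
$$
\end{theo}

\begin{theo}\label{second}
Assume (H) and (D). Let $\Omega$ be a compact coordinate cube, with $dx^0$ timelike and $x^0$ increasing to the
future, in an arbitrary spacetime, and let $K$ be a compact subset of $\mathcal U|_\Omega$. There exist
$\delta,c,C>0$ such that for every smooth solution on $\Omega$ satisfying \eqref{Kn} the entropy current
$S^\alpha=X^\alpha-\psi\cdot J^\alpha$ obeys
$$
\int\chi^2\,\nabla_\alpha S^\alpha\ \ge\ c\,\eps\int\chi^2|\nabla\psi|^2-C\eps\int(\chi^2+|\nabla\chi|^2)
\qquad\text{for all }\chi\in C_c^\infty(\operatorname{int}\Omega).
$$
If such solutions converge almost everywhere as $\eps\to0$, the limit is a weak solution of the relativistic
Euler equations that satisfies the entropy inequality.
\end{theo}

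The nonlinear stability theorems known to us concern homogeneous states in flat space. They are
\cite{sro19,sro20,sro24,FS24} for first-order theories and \cite{knor} for theories of divergence type.
Condition (D) is modelled on the criterion of \cite{FS21,FS24}; see \cite{FRS} for systems of mixed order.
Theorem \ref{stab}(ii) includes the moving states whose analysis was postponed in \cite{FS24}, but asserts no
decay rate.

For rotating and stratified equilibria, Hiscock and Lindblom \cite{HL} obtained linear stability in
Israel-Stewart theory from its exact second law. The obstruction to their argument in first-order theories is
explained in \cite{GAH}, and a modified entropy for linearized first-order theories is studied in \cite{GASN}.
Linear waves on inhomogeneous equilibria and on the two-sphere are examined in \cite{SR} and \cite{KP}. We know
of no earlier nonlinear stability theorem for inhomogeneous equilibria of a BDNK theory, nor of a rigorous
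second law such as Theorem \ref{second}. Theorem \ref{therm} is conditional in the same way as the theorem of
Desvillettes and Villani \cite{DV} on the Boltzmann equation, where Korn's inequality also plays a central
role. The use of relative entropy goes back to Dafermos \cite{Daf} and DiPerna.

The proof has three ingredients. Isotropy yields a positive local energy current for $\nabla\psi$ (Sec.\ 2). A
compactness argument at the scale $\eps$ shows that the negative part of the entropy production is negligible
on average (Sec.\ 3); this is akin to the relaxation effect described by Lindblom \cite{Lin}. Finally, Korn's
inequality in \emph{spacetime}, which is linear in $\psi$, converts entropy production into distance from
equilibrium (Secs.\ 4 and 5). Sec.\ 6 verifies (H) and (D) for concrete models, for every equation of state
with subluminal sound speed, and shows that Theorem \ref{stab}(i) needs small $\eps$.

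\begin{rem}
The metric is prescribed throughout. Assumption \eqref{thermo} excludes the Freist\"uhler-Temple models, case
(C2) of \cite{FS24}, whose viscous stress does not vanish on accelerated Killing flows.
\end{rem}

Below, constants may depend on the model, on $g$, $K$ and $s$. Outside Lemma \ref{loc} they do not depend on
$\eps$, on the solution, or on the length of the time interval. Integrals without a differential are taken over
spacetime.

\section{Hyperbolicity}

Fix a state, use its rest frame, and put $\eps=1$ for the moment. The linearized operator is $P(\partial)$, with
$$
P(\xi)=A^\alpha\xi_\alpha-B^{\alpha\beta}\xi_\alpha\xi_\beta,\qquad \xi=(\xi_0,\bxi).
$$
Its principal part $P_*$ consists of the linear terms in the ideal rows and the quadratic terms in the other
rows. We call $Y$ \emph{admissible}, $Y\in\cY$, if the ideal rows of $AY$ vanish. The space $\cY$ contains
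$\ker A$ and the characteristic cone
$$
\Lambda=\{\xi\otimes r:\ \xi\in\R^4\setminus\{0\},\ P_*(\xi)r=0\}.
$$

Suppose that $P_*(1,0)$ is invertible. Split $v=(\phi,w)$ into scalars $\phi\in\R^{m+1}$ and a spatial vector
$w$, and set
$$
y=(\phi_t,\dv w),\qquad V_j=(\partial_j\phi,\partial_tw_j),\qquad \varpi=\curl w .
$$
Both $y$ and $V_j$ lie in $\R^{m+2}$, whose last unit vector we call $e$. By isotropy, admissibility of
$Y=\partial v$ means that $y$ lies in a certain subspace $\mathsf S$. Differentiate the ideal rows of
$P(\partial)v=0$ in time and solve for $v_{tt}$. Using isotropy again, and
$\Delta w=\operatorname{grad}\dv w-\curl\varpi$, we obtain
\begin{equation}\label{sys}
\begin{aligned}
\partial_ty&=\mathsf M\,\partial_jV_j-\mathsf L_1y,\\
\partial_tV_j&=\mathsf N\,\partial_jy-(\eta/\mu)(\curl\varpi)_j\,e-\mathsf L_2V_j .
\end{aligned}
\end{equation}
Here $\mathsf M:\R^{m+2}\to\mathsf S$, $\mathsf N:\mathsf S\to\R^{m+2}$, $\mathsf L_1:\mathsf S\to\mathsf S$
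and $\mathsf L_2$ depend smoothly on $(\theta,a)$. The terms $\mathsf L_1y$ and $\mathsf L_2V_j$ are linear
functions of $AY$. The numbers $\mu,\eta$ are those in the equation $\mu w_{tt}+hw_t=\eta\Delta w$ for
divergence-free $w$. We have $h>0$ by \eqref{conv}, and $\mathsf L_2e=(h/\mu)e$.

\medskip
{\bf Condition (H).}
\begin{itemize}
\item[(a)] $\det P_*(n)\ne0$ for all timelike $n$.
\item[(b)] $\mu,\eta>0$, and there are positive definite symmetric $H_1$ on $\mathsf S$ and $H_2$ on
$\R^{m+2}$, smooth in $(\theta,a)$, with $H_1\mathsf M=(H_2\mathsf N)^\top$.
\end{itemize}
Part (b) asks for a symmetrizer of the longitudinal matrix
$\mathsf G=\left(\begin{smallmatrix}0&\mathsf M\\ \mathsf N&0\end{smallmatrix}\right)$. The block form is no
restriction, since one can average over the reflection $(y,V)\mapsto(y,-V)$. A symmetrizer exists, for
instance, if the eigenvalues of $\mathsf G$ are real and simple.

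We now return to variable $\psi$ and general $\eps$, and define the residual of a field $Y$ by
$$
R(Y)=|AY-\eps B^{\alpha\beta}\nabla_\alpha Y_\beta|+\eps\,|\nabla_\alpha Y_\beta-\nabla_\beta Y_\alpha| .
$$
Let $\psi$ solve \eqref{eq} and satisfy \eqref{Kn}, and let $k\in\cK$. By \eqref{thermo}, $v=\psi-k$ solves
$A(\psi)\nabla v=\eps\nabla_\alpha(B^{\alpha\beta}(\psi)\nabla_\beta v)$ exactly. Hence $\nabla v$ is admissible
and
\begin{equation}\label{res}
R(\nabla v)\le C\delta|\nabla v|+C\eps|v| .
\end{equation}
The last term comes from curvature and is absent in Minkowski space.

The next lemma shows that strong hyperbolicity of an isotropic first-order theory amounts to symmetric
hyperbolicity. It uses the device of adding constraints, familiar from numerical relativity \cite{GM}.

\begin{lemma}\label{cur}
Assume (H). There are quadratic forms $E^\alpha$ and $Q$ on $\cY$, smooth in $\psi$, such that $E^0$ is positive
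definite for $\psi\in K$, $Q$ vanishes on $\ker A$, and
\begin{equation}\label{en}
|\eps\nabla_\alpha E^\alpha(Y)+Q(Y)|\le C|Y|\,\big(R(Y)+\delta|Y|\big)
\end{equation}
for all $\psi$ with \eqref{Kn} and all admissible $C^1$ fields $Y$. Here $\delta$ need not be small.
\end{lemma}

\begin{proof}
We start with constant coefficients in the rest frame. Put $b=e\cdot H_2e$ and $f=H_2e/b$. Since $f\cdot e=1$
and gradients have no curl, we may complete \eqref{sys} by
\begin{equation}\label{vort}
\partial_t\varpi=\curl(f\cdot V).
\end{equation}
With this choice of $f$ the system is symmetric. Indeed $\partial_\alpha\hat E^\alpha=-Q$ for
\begin{align*}
\hat E^0&=y\cdot H_1y+V_j\cdot H_2V_j+b(\eta/\mu)|\varpi|^2,\\
\hat E^j&=-2y\cdot H_1\mathsf MV_j-2b(\eta/\mu)\big((f\cdot V)\times\varpi\big)_j,\\
Q&=2y\cdot H_1\mathsf L_1y+2V_j\cdot H_2\mathsf L_2V_j .
\end{align*}
Clearly $Q=0$ on $\ker A$.

The characteristic speeds of \eqref{sys}, \eqref{vort} are $0$, $\pm\sqrt{\eta/\mu}$ and the eigenvalues of
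$\mathsf G$. An eigenvector $(y,V_1)$ of $\mathsf G$ with eigenvalue $\lambda$ satisfies the relations that
express $\partial_t\partial_1v=\partial_1\partial_tv$. It therefore comes from a gradient $\xi\otimes r$ with
$\xi=(\lambda,1,0,0)$ and $P_*(\xi)r=0$. The speeds $\pm\sqrt{\eta/\mu}$ are likewise characteristic for $P_*$.
By (a), all speeds lie in $[-1,1]$. Consequently
$n_\alpha\hat E^\alpha\ge(n_0-|\mathbf n|)\hat E^0$.

The form $\hat E^0$ controls all of $Y$ except the shear. The current
$$
\check E^0=\partial_iw_j\,\partial_jw_i-(\dv w)^2,\qquad
\check E^i=-2(\partial_tw_j\,\partial_jw_i-\partial_tw_i\dv w)
$$
is conserved identically. Where $y$, $V$, $\varpi$ vanish, $n_\alpha\check E^\alpha=n_0|Y|^2$. So for small
$c>0$ the current $E=\hat E+c\check E$ has positive definite contraction with $dx^0$ at all states in $K$.
Since $E$ and $Q$ are rotation covariant, they are well-defined functions of $\psi$.

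The computation uses the second derivatives $Z_{\alpha\beta}$ only through the linear relations
$Z_{\alpha\beta}=Z_{\beta\alpha}$, $AY=B^{\alpha\beta}Z_{\alpha\beta}$ and $Z_{\alpha\,\cdot}\in\cY$. A violation
of these relations produces an error of at most $C|Y|$ times its size. For $Z=\eps\nabla Y$ the first two hold
up to $R(Y)$ and the third up to $C\delta|Y|$. Derivatives of the coefficients of $E$ contribute
$O(\delta|Y|^2)$.
\end{proof}

Since $P_*(dx^0)$ is invertible, the variables
$$
U=(z,\,Y|_{TN}),\qquad z=\text{the non-ideal rows of }B^{0\beta}Y_\beta,
$$
are linear coordinates on $\cY$. In these coordinates the equations $R(Y)=0$ take the form
\begin{equation}\label{U}
\eps\partial_tU=\eps\mathsf A^j(x,\psi)D_jU+\mathsf L(x,\psi)U,\qquad \eps\curl U=0,
\end{equation}
up to terms $\eps U$ and $\eps\nabla\psi\otimes U$ with coefficients smooth in $(x,\psi)$. Here $\curl U$ is the
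curl of $Y|_{TN}$. In particular the residual in \eqref{U} is comparable with $R(Y)$, up to $C\delta|Y|$.

Local existence is known for various subclasses; see \cite{bem22,pat}. We need the following version.

\begin{lemma}\label{loc}
Assume (H). In both settings of Theorem \ref{stab}, smooth data launch a unique smooth local solution. It
continues as long as $\psi$ stays in a compact set of states and $\nabla\psi$ stays bounded.
\end{lemma}

\begin{proof}
With $Y=\nabla\psi$, equation \eqref{eq} expresses $\partial_t\psi$ through $(\psi,U)$ and $\partial_tz$ through
$(\psi,U,DU)$. Add $\nu\Delta\psi$ and $\nu\Delta z$, $0<\nu\le1$. Then $(\psi,U)$ solves a semilinear parabolic
system, with the first-order terms of \eqref{U} in the equation for $U$, and $\curl U$ is linear in $\psi$.

Let $H$ be the matrix of $E^0$ in the variables $U$. The principal terms of \eqref{en} say that
$2U\cdot H\mathsf A^jD_jU$ is a divergence, up to $O(|U||\curl U|)$ and terms without derivatives of $U$. As
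$\curl D^lU$ contains at most $l$ derivatives of $U$, this identity replaces the symmetry of $H\mathsf A^j$ in
the usual $H^l$ estimate. After an integration by parts, the terms with $\nu$ are dissipative up to lower-order
terms. By Moser's inequalities, the $H^l$ energy $\mathcal N$ of $(\psi,U)$, or of $(\psi-\bar\psi,U)$ on $\R^3$,
satisfies $\mathcal N'\le C(1+\mathcal N)$. The constant depends on $l$, $\eps$, the range of $\psi$ and
$\sup|U|$, but not on $\nu$. Existence and continuation follow on letting $\nu\to0$, as for symmetric
hyperbolic systems \cite[Ch.\ 16]{Tay}. The same estimate in $L^2$ for differences gives uniqueness.
\end{proof}

\section{Dissipativity}

{\bf Condition (D).} At every state, in the rest frame:
\begin{itemize}
\item[(D1)] $B(Y,Y)>0$ whenever $AY=0$ and $\Sigma Y\ne0$.
\item[(D2)] $H_1,H_2$ in (H) can be chosen so that $y\cdot H_1\mathsf L_1y+V\cdot H_2\mathsf L_2V>0$ for all
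real eigenvectors $(y,V)$ of $\mathsf G$.
\item[(D3)] $\det P(\lambda,i\bxi)\ne0$ if $\operatorname{Re}\lambda\ge0$, $\bxi\in\R^3$ and
$(\lambda,\bxi)\ne0$.
\end{itemize}
On $\ker A$, that is, when the Euler equations hold, $B$ is the Landau-Lifshitz entropy production. Thus (D1)
means positivity of the shear viscosity, of the conductivity matrix and, unless $\Sigma$ removes the trace, of
the bulk viscosity. If $\mathsf G$ has simple eigenvalues, (D2) says that the real parts of the longitudinal
modes have negative limits as $|\bxi|\to\infty$.

From now on we assume (H) and (D) and use the symmetrizers from (D2). Multiplying $E$ and $Q$ by a constant, we
may take $E^0$ as large as we wish.

\begin{lemma}\label{sign}
There is $c>0$ such that, for $\psi\in K$,
$$
Q(Y)\ge c|Y|^2\ \text{ on }\Lambda,\qquad B(Y,Y)+Q(Y)\ge c|\Sigma Y|^2\ \text{ on }\Lambda\cup\ker A .
$$
\end{lemma}

\begin{proof}
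Let $0\ne Y=\xi\otimes r\in\Lambda$. We may take $\xi=(\lambda,1,0,0)$ in the rest frame. If the longitudinal
part of $r$ is not zero, then $(y,V_1)$ is an eigenvector of $\mathsf G$ and contributes positively to $Q$ by
(D2). If the transverse part $r_\perp$ is not zero, then $\lambda^2=\eta/\mu$, and $V_2,V_3$ contribute
$2b(h/\mu)\lambda^2|r_\perp|^2>0$. Moreover $B(Y,Y)=r\cdot B^{\alpha\beta}\xi_\alpha\xi_\beta r=0$. On $\ker A$
we have $Q=0$, and (D1) applies. Compactness gives uniformity.
\end{proof}

Condition (D3) enters through a Liouville theorem. Its first step is the known principle that causality makes
mode stability independent of the observer \cite{bem22,Gav}. Let $W(x)=c_0(1+|x|)^{-5}$ on $\R^4$, normalized to
have integral one.

\begin{lemma}\label{liou}
Freeze the coefficients at any state, in any linear coordinates in which $dx^0$ is timelike with $u^0>0$, and
let $\eps=1$. If $Y$ solves $R(Y)=0$ on $\{x^0<0\}$ in the sense of distributions and
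$\int_{x^0<0}W|Y|^2<\infty$, then $Y$ is a constant in $\ker A$.
\end{lemma}

\begin{proof}
Let $\pi=\det P$, with principal part $\pi_*=\det P_*$, and let $n_*$ be the time covector of the rest frame. By
(D3), $\pi(i\xi+\lambda n_*)\ne0$ for real $\xi$ and $\operatorname{Re}\lambda>0$. G\aa rding's theorem
\cite[Sec.\ 12.4]{Hor} says that then $\pi(i\xi+\lambda n_*+n)\neq0$ for $\lambda>0$ and all $n$ in the component
of $n_*$ in $\{\pi_*\ne0\}$. By (H)(a) this component contains $dx^0$ and its neighbours. Hence
$\pi(i\xi+\lambda\,dx^0)\ne0$ for $\lambda>0$. By (D3) also $\pi(i\xi)\ne0$ for real $\xi\ne0$. So in the given
coordinates every root of $\pi(\lambda,i\bxi)$ has $\operatorname{Re}\lambda<0$, except for $\lambda=0$ at
$\bxi=0$. The leading coefficient in $\lambda$ is the constant $\pi_*(dx^0)\ne0$.

Differentiating the equations gives $P(\partial)Y_\alpha=0$, hence $\pi(\partial)Y=0$. After mollifying with a
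kernel that uses only the past, we may assume that $Y$ and its derivatives grow at most polynomially. Let
$\chi\in C_c^\infty(\R^3\setminus\{0\})$. Solving the ordinary differential equation in Fourier space gives
$$
\chi(-i\partial_{\mathbf x})Y(t)=\sum_jG_j(t-t')*\partial_t^jY(t'),\qquad t'<t<0,
$$
with finitely many kernels $G_j(\tau)$ that decay exponentially in Schwartz space as $\tau\to\infty$. Letting
$t'\to-\infty$ shows that the left side vanishes. Thus $Y(t)$ is a polynomial in $\mathbf x$ of bounded degree.

The operator $\pi(\partial)-\pi(\partial_t,0)$ lowers this degree, so $\pi(\partial_t,0)^jY=0$ for large $j$.
Polynomial growth as $t\to-\infty$ excludes the roots with negative real part. So $Y$ is a polynomial in all
variables. The only polynomials in $L^2(W)$ on a half-space are the constants, and for these the equation reads
$AY=0$.
\end{proof}

The following inequality is the main tool of the paper. It says that, on average, approximate solutions see a
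quadratic form only through its values on $\Lambda$ and $\ker A$.

\begin{lemma}\label{key}
Let $q$ be a continuous, time-independent family of quadratic forms on $\cY$ over $K$, with $q\ge0$ on
$\Lambda$. For every $\gamma\in(0,1)$ there exist $\delta,C_\gamma>0$ with the following property. Let $\psi$
satisfy \eqref{Kn} and let $Y$ be an admissible $C^1$ field on $[t_1,t_2]\times N$. Assume that either
\begin{itemize}
\item[(i)] $q\ge0$ on $\ker A$, in which case we put $\Phi=0$, or
\item[(ii)] $Y=\Phi_0+\eps\nabla_\alpha\Phi_1^\alpha$ for some $\Phi=(\Phi_0,\Phi_1)$.
\end{itemize}
Then
$$
\int q(Y)\ge-\gamma\int|Y|^2-C_\gamma\int\big(R(Y)^2+|\Phi|^2\big)
-\gamma\eps\sup_t\|Y(t)\|^2-C_\gamma\eps\|Y(t_1)\|^2 .
$$
If $Y$ vanishes near $t_1$ and $t_2$, the last two terms can be omitted. In this form the lemma also holds for
compactly supported $Y$ on the cube of Theorem \ref{second}, without any time independence.
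\end{lemma}

\begin{proof}
It suffices to obtain the estimate with a fixed multiple of $\gamma$. Extend $q$ to all gradients by a
continuous projection onto $\cY$.

\emph{Reduction.} By \eqref{en} and Gronwall's inequality,
$$
\int_{t\le t_1+\eps}|Y|^2\le C\eps\|Y(t_1)\|^2+C\int R(Y)^2 .
$$
After multiplying by a cutoff on this layer, we may therefore assume that $Y$ vanishes near $t_1$. A partition
of unity $\sum\chi_j^2=1$ on $N$ reduces the problem to coordinate cubes; none is needed on $\R^3$. This step,
and the replacement of $\nabla$ by $\partial$, change $R$ by $O(\eps|Y|)$, which is harmless once $\delta$ is
small in terms of $C_\gamma$. Absorb $\sqrt{-g}$ into $q$. Extend $Y$ by zero to the past and to the outside of
the cube, and extend the coefficients by nearest-point projection. Finally, rescale so that $\eps=1$. The map
that assigns to each point its element $(x,\psi)$ of $K$ now has Lipschitz constant at most $C\delta$.

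\emph{A local inequality.} Fix a smooth $\rho\ge0$ of integral one with support in
$\{-\gamma<x^0<0,\ |x|<1\}$, and let $\mathcal B_n=\{x^0<0,\ |x|<n\}$. We claim that there is an $n$ such that
\begin{equation}\label{local}
\int\rho\,q(Y)\ge-\gamma\int_{\mathcal B_n}W|Y|^2-n\int_{\mathcal B_n}\big(R(Y)^2+|\Phi|^2\big)
\end{equation}
whenever the Lipschitz constant is at most $n^{-2}$.

Otherwise there are counterexamples $Y_n$, with coefficients $A_n,B_n,q_n$, normalized by
$\int_{\mathcal B_n}W|Y_n|^2=1$. The left side of \eqref{local} is then bounded, so $R(Y_n)$ and $\Phi_n$ tend
to zero in $L^2$. Along a subsequence the coefficients converge uniformly to the constants $A,B,q$ of one point
of $K$, and $Y_n\rightharpoonup Y$ in $L^2_{loc}$. Since $\partial B_n\to0$ uniformly,
\begin{equation}\label{lim}
A_nY_n-\partial_\alpha(B_n^{\alpha\beta}Y_{n\beta})\to0,\qquad
\partial_\alpha Y_{n\beta}-\partial_\beta Y_{n\alpha}\to0\qquad\text{in }L^2_{loc}.
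\end{equation}
By Lemma \ref{liou}, $Y$ is a constant in $\ker A$. In case (ii) it is zero, because $\Phi_n\to0$. In both
cases $q(Y)\ge0$.

We now use the quadratic theorem of compensated compactness \cite[Theorem 11]{Tar}. It says that if
$Y_n\rightharpoonup Y$ in $L^2_{loc}$, if $\mathcal L(\partial)Y_n$ is precompact in $H^{-1}_{loc}$ for a
homogeneous first-order operator with constant coefficients, and if $q\ge0$ on $\ker\mathcal L(\xi)$ for all
real $\xi\ne0$, then $\liminf\int\rho\,q(Y_n)\ge\int\rho\,q(Y)$. Let $\mathcal L(\partial)Y$ consist of
$\partial_\alpha(B^{\alpha\beta}Y_\beta)$, the curl of $Y$, and the gradient of the ideal rows of $AY$.
Precompactness follows from \eqref{lim}, admissibility and the uniform convergence of the coefficients. The
union of the kernels of $\mathcal L(\xi)$ is exactly $\Lambda$. Hence $\liminf\int\rho\,q_n(Y_n)\ge0$, whereas
$\int\rho\,q_n(Y_n)<-\gamma$ by assumption. This proves \eqref{local}.

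\emph{Summation.} Translate \eqref{local} to all centres with $x^0\le t_2$ and integrate over the centres. The
right side is at least $-\gamma\int|Y|^2-n|\mathcal B_n|\int(R^2+|\Phi|^2)$. The left side equals $\int q(Y)$,
except for a weight between $0$ and $1$ on the layer $t_2-\gamma<x^0<t_2$. That layer contributes at most
$C\gamma\sup_t\|Y(t)\|^2$. If $Y$ vanishes near $t_2$, we extend it by zero to the future and integrate over all
centres, so that no layer occurs. Scaling back completes the proof.
\end{proof}

\section{Entropy}

Let $\Omega_{\tau,\ell}=[\tau,\tau+\ell]\times N$ and $\Omega_\tau=\Omega_{\tau,1}$.

\begin{lemma}\label{korn}
(i) For $0<\ell\le1$, and in Minkowski space for all $\ell>0$,
$$
\int_{\Omega_{\tau,\ell}}|\nabla v|^2\le C\int_{\Omega_{\tau,\ell}}\big(|\Sigma\nabla v|^2+\ell^{-2}|v|^2\big).
$$
The same holds, with $\ell=1$, on the cube of Theorem \ref{second}.

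(ii) Let $N$ be closed. Then $\cK$ is finite-dimensional and has a Euclidean norm $|\cdot|_\cK$ that is
invariant under time translations. Each derivative of $k\in\cK$ is bounded on $M$ by a multiple of $|k|_\cK$.
For every $v$ and $\tau$ there is $k\in\cK$ with
\begin{equation}\label{K2}
\|v-k\|_{H^1(\Omega_\tau)}\le C\|\Sigma\nabla v\|_{L^2(\Omega_\tau)} .
\end{equation}
\end{lemma}

\begin{proof}
(i) The symbol $r\mapsto\Sigma(\xi\otimes r)$ is injective for every complex $\xi\ne0$. In the conformal case
this holds because a symmetric product of two covectors has rank at most two, and so cannot be a non-zero
multiple of $g$. For homogeneous first-order operators with constant coefficients, such injectivity implies the
inequality with $\ell=1$ on bounded Lipschitz domains \cite{Smi}. In the non-conformal case this is Korn's
second inequality. Freezing the coefficients and a partition of unity give the case $\ell=1$. For $\ell<1$,
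split $v$ by a cutoff in time with derivative $O(1/\ell)$, and extend each part by zero to a unit slab. In
Minkowski space use scaling.

(ii) On a connected manifold of dimension four, Killing fields and conformal Killing fields are smooth and form
finite-dimensional spaces. On an open slab these spaces are invariant under $\partial_t$. Their elements are
therefore exponential polynomials in $t$ and extend to elements of $\cK$. Now \eqref{K2} follows from (i) and
Rellich's theorem by the usual argument.

Let $\psi_0$ be the equilibrium formed by $\partial_t$ and a constant $a$, and let $k\in\cK$. The current
$X^\alpha(\psi_0+\sigma k)$ has divergence $F^\alpha\cdot\nabla_\alpha(\psi_0+\sigma k)=0$. Differentiating twice
at $\sigma=0$ shows that $k\cdot A^\alpha(\psi_0)k$ is conserved. Its flux through a slice defines $|k|_\cK^2$.
By \eqref{conv} it is comparable with $\|k(t)\|^2$ for every $t$. The bounds on derivatives follow from finite
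dimension and translation invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
From \eqref{eq} we get $\nabla_\alpha S^\alpha=\eps B(\nabla\psi,\nabla\psi)$. Let $k\in\cK$, $v=\psi-k$ and
$Y=\chi\nabla v$. By \eqref{res},
$$
R(Y)\le C\delta|Y|+C\eps\big(|\chi||v|+|\nabla\chi||\nabla v|\big).
$$
Integration of \eqref{en} gives $|\int Q(Y)|\le C\int|Y|(R(Y)+\delta|Y|)$. By Lemma \ref{sign} we may apply Lemma
\ref{key}(i) to $q=B+Q-c|\Sigma\,\cdot|^2$. For any $\gamma>0$ and small $\delta$ this yields
\begin{equation}\label{avg}
\frac1\eps\int\chi^2\nabla_\alpha S^\alpha\ge c\int\chi^2|\Sigma\nabla\psi|^2-\gamma\int\chi^2|\nabla v|^2
-C_\gamma\eps^2\int\big(\chi^2|v|^2+|\nabla\chi|^2|\nabla v|^2\big).
\end{equation}
Take $k=0$, so that $|v|\le C$ and $\eps|\nabla v|\le\delta$. Applying Lemma \ref{korn}(i) to $\chi\psi$ and
choosing $\gamma$ small gives the asserted inequality.

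By \eqref{Kn}, $S^\alpha$ is bounded. The inequality therefore bounds $\eps|\nabla\psi|^2$ in $L^1_{loc}$
uniformly in $\eps$, so $\eps\nabla\psi\to0$ in $L^2_{loc}$. By dominated convergence, any almost everywhere
limit satisfies $\nabla_\alpha F^\alpha=0$ and $\nabla_\alpha(X^\alpha-\psi\cdot F^\alpha)\ge0$.
\end{proof}

In the rest of this section and in the next, $v=\psi-\bar\psi$ and $\cE_s(t)=\|v(t)\|_s^2$.

\begin{lemma}\label{low}
Let $\delta$ be small. Let $\psi$ be a solution that satisfies \eqref{Kn} on $[0,T]\times N$, and let $\bar\psi$
be an equilibrium with values in $K$.

(i) If $N$ is closed and $\psi$, $\bar\psi$ have the same conserved quantities, then
$\cE_0(t)\le Ce^{-c\eps t}\cE_0(0)$ on $[0,T]$.

(ii) In the setting of Theorem \ref{stab}(ii), $\ \sup\cE_0+\eps\int|\nabla v|^2\le C\cE_0(0)$.
\end{lemma}

\begin{proof}
Put $Y=\nabla v$ and
$$
I^\alpha=X^\alpha(\bar\psi)-X^\alpha(\psi)+v\cdot J^\alpha .
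$$
Since $\Sigma\nabla\bar\psi=0$, we have exactly $\nabla_\alpha I^\alpha=-\eps B(Y,Y)$. By \eqref{conv} and the
convexity of $\mathcal U$, the part $X^0(\bar\psi)-X^0(\psi)+v\cdot F^0(\psi)$ of $I^0$ is comparable with
$|v|^2$. The rest of $I^0$ is $O(\eps|v||Y|)$. With $E^0$ large, the flux of $I^\alpha+\eps^2E^\alpha(Y)$ through
a slice is therefore comparable with $\cE_0$.

The divergence of this current is $-\eps(B+Q)(Y)$, up to $\eps$ times the error in \eqref{en}. Integrate it over
$[t_1,t]\times N$, apply Lemma \ref{key}(i) to $q=B+Q-c|\Sigma\,\cdot|^2$, use \eqref{res}, and take the supremum
over $t\le t_2$. For any $\gamma>0$ and small $\delta$ we obtain, on $[t_1,t_2]\times N$,
\begin{equation}\label{basic}
\sup\cE_0+\eps\int|\Sigma\nabla v|^2\le C_\gamma\cE_0(t_1)+\gamma\eps\int\big(|\nabla v|^2+|v|^2\big).
\end{equation}
In Minkowski space the term $|v|^2$ is absent.

Let $\ell=t_2-t_1\le1$. We have
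\begin{equation}\label{short}
\eps\int|\nabla v|^2\le C\eps\int|\Sigma\nabla v|^2+C\sup\cE_0 .
\end{equation}
This is trivial for $\ell\le\eps$ and follows from Lemma \ref{korn}(i) for $\ell\ge\eps$. So for small $\gamma$
the last term of \eqref{basic} can be absorbed. In Minkowski space \eqref{short} holds for all $\ell$, which
proves (ii).

For (i) and $\ell\ge1$ we show that
\begin{equation}\label{coer}
\|v\|_{H^1(\Omega_\tau)}\le C\|\Sigma\nabla v\|_{L^2(\Omega_\tau)} .
\end{equation}
Take $k$ from \eqref{K2}. Write $F^0(\psi)-F^0(\bar\psi)=\tilde Av$, where
$\tilde A=\int_0^1A^0(\bar\psi+\sigma v)\,d\sigma\ge c$. Equality of the conserved quantities gives
$$
\int_{\Omega_\tau}k\cdot\tilde Ak=\int_{\Omega_\tau}k\cdot\big(\eps B^{0\beta}\nabla_\beta v-\tilde A(v-k)\big).
$$
By \eqref{thermo} and \eqref{K2}, it follows that $|k|_\cK\le C\|\Sigma\nabla v\|_{L^2(\Omega_\tau)}$. This
proves \eqref{coer}.

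Covering $[t_1,t_2]$ by unit intervals, we can again absorb the last term of \eqref{basic}. Thus
$\cE_0(t_2)\le C\cE_0(t_1)$ for all $t_1\le t_2$, and $\eps\int_{t_1}^{t_2}\cE_0\,dt\le C\cE_0(t_1)$ if
$\ell\ge1$. Together these give $\eps\ell\,\cE_0(t_2)\le C^2\cE_0(t_1)$. So $\cE_0$ is halved over every interval
of length $2C^2/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{therm}]
If two equilibria have the same conserved quantities, their difference $k$ satisfies
$\int_{\Omega_0}k\cdot\tilde Ak=0$, so they coincide. By Lemma \ref{low} it remains to find an equilibrium with
values in $K$ and the conserved quantities of $\psi$.

Let $\tau_j=j/2$. Choose $\chi_j(t)=\chi(t-\tau_j)$, $j\ge0$, with $\chi\in C_c^\infty(0,1)$ and $\sum\chi_j^2=1$
for $t\ge1$. Let $k_j$ be the field that \eqref{K2} assigns to $\psi$ on $\Omega_{\tau_j}$. Inequality
\eqref{avg} holds on slabs with the same proof. With $\chi_j$ and $k_j$, its error terms are at most
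$C(\gamma+C_\gamma\eps^2)\int_{\Omega_{\tau_j}}|\Sigma\nabla\psi|^2$. Sum over $j\le n$. Since $S^\alpha$ and
$\nabla\psi$ are bounded, the left side and the contributions of the end intervals are bounded independently of
$n$. For small $\gamma$ and $\delta$ we conclude that
$$
\int_{t\ge0}|\Sigma\nabla\psi|^2<\infty .
$$
Hence $\|\psi-k_j\|_{H^1(\Omega_{\tau_j})}\to0$. The $k_j$ are bounded in $\cK$, and $|k_{j+1}-k_j|_\cK\to0$
because consecutive slabs overlap.

The translations $T_jk=k(\cdot+\tau_j)$ are orthogonal maps of $\cK$. Along a subsequence,
$k_j\to\bar\psi\in\cK$ and $T_j\to T$. Then $\psi(\cdot+\tau_j)\to T\bar\psi$ in $H^1_{loc}(M)$, so $T\bar\psi$ has
values in $K$. The same is then true of $\bar\psi=\lim T_j^{-1}T\bar\psi$. Finally
$\|\psi-\bar\psi\|_{H^1(\Omega_{\tau_j})}\to0$ along the subsequence, so the conserved quantities agree.
\end{proof}

\section{Stability}

To obtain Theorem \ref{stab} we must show that \eqref{Kn} persists. This follows from the damping of higher
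derivatives on the time scale $\eps$.

\begin{lemma}\label{high}
In the situation of Lemma \ref{low}, assume in addition $|v|\le\delta$, with $\delta$ small depending on $s$.
Then for $0\le t_1\le t_2\le T$,
\begin{equation}\label{damp}
\cE_s(t_2)+\frac1\eps\int_{t_1}^{t_2}\cE_s\,dt\le C\cE_s(t_1)+\frac C\eps\int_{t_1}^{t_2}\|v\|^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the coordinates of $Y=\nabla v$ from Sec.\ 2. Fix finitely many vector fields that span $TN$ (the
coordinate fields on $\R^3$). Let $U^{(j)}$ be the collection of all $j$-fold derivatives of $U$ along these
fields, multiplied by $\eps^j$. Let $Y^{(j)}$ be the admissible fields with coordinates $U^{(j)}$. We claim that
\begin{equation}\label{moser}
\|v\|^2+\sum_{j\le s}\eps^2\|Y^{(j)}\|^2\simeq\cE_s,\qquad
\eps\|R(Y^{(j)})\|\le C\delta\,\cE_s^{1/2}\quad(j\le s).
\end{equation}

Write $[f]_s=\sum_{i\le s}\|(\eps D)^if\|$. Moser's inequalities hold for these norms uniformly in $\eps\le1$. In
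particular,
$$
\|(\eps D)^if\,(\eps D)^lf'\|\le C\big(\sup|f|\,[f']_s+\sup|f'|\,[f]_s\big),\qquad i+l\le s .
$$
Each coefficient $G(x,\psi)$ is the sum of $G(x,\bar\psi)$, all of whose derivatives are bounded, and a
remainder $\tilde G$ with
$$
|\tilde G|+|\eps D\tilde G|\le C\delta,\qquad [\tilde G]_{s+1}\le C\cE_s^{1/2}.
$$
Also $|\eps U|\le C\delta$. The first part of \eqref{moser} follows from these bounds.

For the second part, note that $\eps U$ solves \eqref{U} with sources $G\,\eps U\otimes\eps U$, $\eps G\,\eps U$
and $\eps^2Gv$. Differentiation adds commutators $(\eps D)^i(\eps DG)\,(\eps D)^l(\eps U)$ with $i+l\le s$. It
also adds commutators of derivatives with each other, which carry an extra factor $\eps$. Each of these terms is
bounded in $L^2$ by $C\delta\cE_s^{1/2}$. This proves \eqref{moser}.

For $j\ge1$ the field $Y^{(j)}$ has the form required in Lemma \ref{key}(ii), with $|\Phi|\le C|Y^{(j-1)}|$. The
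same is true for $j=0$ if we put $Y^{(-1)}=v/\eps$. By Lemma \ref{sign} we may take $q=Q-c|\cdot|^2$. Combining
Lemma \ref{key}, for a fixed small $\gamma$, with \eqref{en} and \eqref{moser} gives
$$
\eps^2\sup_t\|Y^{(j)}\|^2+\eps\int|Y^{(j)}|^2\le C\cE_s(t_1)+C\eps\int|Y^{(j-1)}|^2
+\frac{C\delta^2}\eps\int_{t_1}^{t_2}\cE_s\,dt .
$$
Moreover $\frac d{dt}\|v\|^2\le C\eps^{-1}\cE_0$. Induction on $j$ and absorption of the last term yield
\eqref{damp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
(i) Let $K$ be a compact set of states that contains a uniform neighbourhood of the range of $\psi_*$. The map
that assigns to an equilibrium its conserved quantities does not depend on $\eps$. Its derivative at $\psi_*$ is
the positive definite form $\int_Nk\cdot A^0(\psi_*)k'\sqrt{-g}\,d^3x$ on $\cK$. The conserved quantities of the
data differ from those of $\psi_*$ by at most $Cd_0$. The inverse function theorem gives an equilibrium
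$\bar\psi$ with the conserved quantities of the data and $|\bar\psi-\psi_*|_\cK\le Cd_0$. It is unique, as shown
above, and $\cE_s(0)\le Cd_0^2$.

Fix $\delta$ as in Lemmas \ref{low} and \ref{high}, and so small that $|v|\le\delta$ implies $\psi\in K$. Choose
$\eps_0$ with $\eps_0(1+|\nabla\bar\psi|)\le\delta/2$. Both lemmas then apply as long as
\begin{equation}\label{boot}
|v|+\eps|\nabla v|\le\delta/2 .
\end{equation}
Use \eqref{damp} on $[t',t+L\eps]$, average over $t'\in[t,t+L\eps]$, and use \eqref{damp} once more on
$[t,t+L\eps]$. This gives
$$
\cE_s(t+L\eps)\le\frac{C^2}L\,\cE_s(t)+C_L\sup_{[t,t+L\eps]}\cE_0 .
$$
Take $L=2C^2$, iterate, and insert Lemma \ref{low}(i). Intermediate times are covered by \eqref{damp}. For small
$\eps_0$ we find
\begin{equation}\label{final}
\cE_s(t)\le Ce^{-c\eps t}\cE_s(0).
\end{equation}
By Sobolev's inequality, $|v|+\eps|\nabla v|\le C\eps^{-3/2}\cE_2^{1/2}\le C\delta_0$. For small $\delta_0$ this
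improves \eqref{boot}. By continuity and Lemma \ref{loc}, the solution is global and \eqref{final} holds for all
$t\ge0$.

(ii) By scaling we may take $\eps$ as small as needed. The same argument, with Lemma \ref{low}(ii), gives global
existence and \eqref{final} with $c=0$. The function $\|\nabla v(t)\|^2$ is integrable by Lemma \ref{low}(ii),
and its derivative is bounded by \eqref{U}. So it tends to zero. The inequalities
$$
\sup|v|\le C\|Dv\|^{1/2}\|D^2v\|^{1/2},\qquad \sup|\nabla v|\le C\|\nabla v\|^{1/4}\|D^2\nabla v\|^{3/4}
$$
complete the proof.
\end{proof}

\section{Models}

For barotropic fluids, \eqref{thermo} is the case $\nu=\mu$ of \cite{FS24}, that of the models in
\cite{bem18,bem19}. Lemmas 1, 3 and 4 of \cite{FS24} show that condition (C1) and the causality inequalities of
that paper give (H), (D2) and (D3). Our theorems thus apply to these models if the bulk viscosity is positive or
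the model is conformal.

Causal and mode-stable frames for general equations of state with at most one charge are constructed in
\cite{Arm}. Since we also need (H)(b) and (D2), we check two families directly. The first is of the symmetric
type considered in \cite{f20}. The second is the model of \cite{bem22}. It has one ideal charge current of
positive density, and adds to $T^{\alpha\beta}$ the term
$$
\eps\big[\tau_E\Theta\,u^\alpha u^\beta+(\tau_P\Theta-\zeta\nabla_\gamma u^\gamma)\Pi^{\alpha\beta}
+u^\alpha q^\beta+q^\alpha u^\beta-2\eta_0\sigma^{\alpha\beta}\big].
$$
Here $\Pi^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$, $\sigma^{\alpha\beta}$ is the shear,
$\Theta=-u_\beta\nabla_\alpha T^{\alpha\beta}$, and
$q^\alpha=\Pi^\alpha{}_\beta(\tau_Q\nabla_\gamma T^{\gamma\beta}+\varkappa\nabla^\beta a)$. We write $c_s$ for the
speed of sound, and $p_\rho$ for the derivative of the pressure with respect to the energy density at fixed
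charge density.

\begin{lemma}\label{models}
Assume \eqref{conv} and $c_s<1$. Conditions (H) and (D) hold in the following cases. Largeness and smallness are
locally uniform in $(\theta,a)$.
\begin{itemize}
\item[(i)] The number $m$ is arbitrary, $B_L$ is any Landau-Lifshitz tensor with (D1), $\tau$ is large, and in
the rest frame
$$
B(Y',Y)=B_L(Y',Y)-\tau\,AY'\cdot(A^0)^{-1}AY .
$$
\item[(ii)] The model is that of \cite{bem22}, with $p_\rho\ge0$, $\tau_Q>0$, $0<\tau_P<\tau_E$ and
$\tau_P\ne c_s^2\tau_E$. The viscosities $\eta_0,\zeta>0$ are small, and $\varkappa>0$ is small compared with
them.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases the terms with relaxation times vanish on $\ker A$, so (D1) holds. Transverse waves solve a damped
wave equation with small speed. It remains to treat longitudinal waves.

(i) Normalize $A^0=I$, rescale by $\tau$ and put $\kappa=1/\tau$. The equation becomes
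$$
\mathcal D^2v+\mathcal Dv=\kappa B_1v_{xx},\qquad \mathcal D=\partial_t+A_1\partial_x .
$$
The matrices $A_1,B_1$ are symmetric. The eigenvalues of $A_1$ are $\pm c_s$ and, with multiplicity $m$, zero. By
(D1) the compression $\hat B$ of $B_1$ to each eigenspace of $A_1$ is positive definite. For
$Z=(Z_1,Z_2)=(\kappa^{-1/2}\mathcal Dv,v_x)$ we get
$$
Z_t+\begin{pmatrix}A_1&-\sqrt\kappa B_1\\-\sqrt\kappa I&A_1\end{pmatrix}Z_x+\binom{Z_1}0=0 .
$$
The matrix is self-adjoint for the indefinite form $\langle Z,Z\rangle=2Z_1\cdot Z_2$. For small $\kappa$, each
eigenvalue of $A_1$ splits into two separated groups, displaced by
$\mp\sqrt\kappa\,(\operatorname{spec}\hat B^{1/2}+o(1))$. Their invariant subspaces are close to
$Z_1=\pm\hat B^{1/2}Z_2$, so the form is definite on each of them. They are mutually orthogonal for the form.
Reversing its sign on the negative ones gives a smooth symmetrizer. The speeds are close to $0,\pm c_s$, so (H)
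holds. Since $\langle Z,(Z_1,0)\rangle=\frac12\langle Z,Z\rangle$, (D2) holds, and
$\operatorname{Re}\lambda\to-\frac12$ as $|\bxi|\to\infty$.

At $\bxi=0$ the roots are $0$ and $-1$. By continuity, (D3) follows if there is no root $\lambda=i\omega|\bxi|$
with $\omega$ real and $\bxi\ne0$. For such a root, with $\mathsf h=\omega+A_1$,
$$
(i\mathsf h/|\bxi|-\mathsf h^2+\kappa B_1)r=0,\qquad|r|=1 .
$$
Hence $r^*\mathsf hr=0$ and $|\mathsf hr|^2=\kappa\,r^*B_1r$. So one eigenvalue $\mathsf h_0$ of $\mathsf h$ is
$O(\sqrt\kappa)$, and the others are bounded away from zero. By the equation, the component $r'$ of $r$ in the
other eigenspaces satisfies $|r'|+|\mathsf hr'|=O(\kappa)$. Then $r^*\mathsf hr=0$ forces
$\mathsf h_0=O(\kappa^2)$, and so $|\mathsf hr|^2=O(\kappa^2)$. This contradicts $r^*B_1r\ge c$.

(ii) Put $\Gamma=\frac43\eta_0+\zeta$. For $\Gamma=\varkappa=0$ the dispersion relation is
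$$
\lambda\,(\lambda^2+c_s^2|\bxi|^2)\,d=0,\qquad d=(1+\tau_E\lambda)(1+\tau_Q\lambda)+\tau_P\tau_Q|\bxi|^2 .
$$
The five speeds $0$, $\pm c_s$, $\pm\sqrt{\tau_P/\tau_E}$ are simple and subluminal, and the roots of $d$ satisfy
$\operatorname{Re}\lambda\le-c$. Both properties persist for small $\Gamma,\varkappa$.

For the other three roots, the values of $\lambda/|\bxi|$ are simple also in the limits $|\bxi|\to0$ and
$|\bxi|\to\infty$. Hence $(1+|\bxi|^{-2})\operatorname{Re}\lambda$ is a smooth function of $(\Gamma,\varkappa)$ and
of $|\bxi|\in[0,\infty]$. At $\Gamma=\varkappa=0$, first-order perturbation theory gives, with thermodynamic
factors $c_1,c_2>0$,
\begin{align*}
\partial_\varkappa\lambda&=-c_1|\bxi|^2/d&&\text{for }\lambda=0,\\
\partial_\Gamma\lambda&=-c_2|\bxi|^2\,\big(1+(\tau_E+p_\rho\tau_Q/c_s^2)\lambda\big)/d
&&\text{for }\lambda=\pm ic_s|\bxi| .
\end{align*}
In the second case the product of the bracket with $\bar d$ has real part at least $1+\tau_E^2c_s^2|\bxi|^2$. So
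both derivatives have real part at most $-c|\bxi|^2/(1+|\bxi|^2)$. The first root remains zero for all $\Gamma$ as
long as $\varkappa=0$. Therefore $(1+|\bxi|^{-2})\operatorname{Re}\lambda<0$ on $[0,\infty]$ for all three roots
if $0<\varkappa\ll\Gamma\ll1$. This gives (D2) and (D3).
\end{proof}

Finally, the separation of scales in Theorem \ref{stab}(i) cannot be dropped.

\begin{prop}
For every barotropic model with (H) and (D) there is a static spacetime with closed slices on which the fluid at
rest has an exponentially growing linear mode for all large $\eps$.
\end{prop}

\begin{proof}
Let $g=-dt^2+g_N$, where $N$ is the product of a circle and a closed surface of curvature $-1$. After a
normalization, the linearization at a state of rest reads
\begin{align*}
c_s^{-2}\phi_t+\dv w+\eps\big(\kappa\phi_{tt}+b_1\dv w_t+\mu\Delta\phi\big)&=0,\\
w_t+D\phi+\eps\big(\mu w_{tt}+b_2D\phi_t+(\sigma+2\eta)D\dv w-\eta\dv(Dw+Dw^\top)\big)&=0,
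\end{align*}
with constants $b_1,b_2,\sigma$ and $\kappa,\mu,\eta>0$. The two coefficients called $\mu$ agree by
\eqref{thermo}.

Closed hyperbolic surfaces can have arbitrarily small positive eigenvalues \cite{Ran}. Choose one with an
eigenfunction $-\Delta f=\varrho f$, $\varrho>0$, such that $\sigma\varrho<2\eta$. Since
$\dv D^2f=-(\varrho+1)Df$, there is a solution with $\phi$ proportional to $e^{\lambda t}f$ and $w$ proportional
to $e^{\lambda t}Df$ whenever
$$
\det\begin{pmatrix}
c_s^{-2}\lambda+\eps\kappa\lambda^2-\eps\mu\varrho&-\varrho(1+\eps b_1\lambda)\\
1+\eps b_2\lambda&\lambda+\eps\mu\lambda^2+\eps(2\eta-\sigma\varrho)
\end{pmatrix}=0 .
$$
The determinant is positive for large $\lambda$. At $\lambda=0$ it equals
$\varrho\,(1-\eps^2\mu(2\eta-\sigma\varrho))$, which is negative for large $\eps$. So it has a positive root.
\end{proof}

\end{document}
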